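\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\hZ}{\widehat{\mathbb{Z}}}
\newcommand{\hZp}{\widehat{\mathbb{Z}}^d_{\prim}}
\newcommand{\Mat}{\mathrm{M}_{m\times n}(\R)}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\e}{\varepsilon}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\tnu}{\tilde{\nu}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Err}{\operatorname{Error}}
\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\vol}{\operatorname{vol}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
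\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The Generalized L\'evy--Khintchine Theorem]{A Direct Proof of the Generalized L\'evy--Khintchine Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aggarwal and Ghosh found the asymptotic number and the joint distribution of the best approximations of almost every real matrix, for an arbitrary splitting of the coordinates into normed blocks. Their theorem settles a conjecture of Y.~Cheung. We give a short, self-contained proof of the full statement that uses no cross-sections, no mixing and no effective equidistribution. The inputs are the ergodic theorems of Birkhoff and Moore, Siegel's mean value formula, and classical geometry of numbers.
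\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The convergents $p_l/q_l$ of the continued fraction of a real number $\theta$ are its best rational approximations. By the theorem of Khintchine \cite{Kh} and L\'evy \cite{Le}, their denominators grow at the same exponential rate for almost every $\theta$:
\[
\lim_{l\to\infty}\frac{\log q_l}{l}=\frac{\pi^2}{12\log 2}.
\]

In higher dimensions one has to decide when one approximation beats another. Cheung and Chevallier \cite{CC} compared the Euclidean norms of $p+\theta q$ and of $q$, and proved a L\'evy--Khintchine theorem for matrices. Shapira and Weiss \cite{SW} proved, for vectors, that several geometric and arithmetic invariants of best approximations equidistribute jointly. For $\theta\in\R^m$ one can instead compare the $m$ errors $|p_i+\theta_iq|$ separately. There are then many more best approximations, and Cheung conjectured that $(\log q_l)^m/l$ converges almost surely to a positive constant.

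Aggarwal and Ghosh \cite{AG} brought these settings together. They split the coordinates of $p+\theta q$ into $k$ blocks and those of $q$ into $r$ blocks, and proved a counting and joint equidistribution theorem that contains Cheung's conjecture. It is Theorem~\ref{thm:main} below. Their proof draws on the companion paper \cite{AGjoint} for three things:
\begin{itemize}
\item a theory of cross-sections for multi-parameter diagonal flows;
\item the genericity of almost every $\theta$ for such a flow, which is deduced from effective equidistribution theorems and then lifted to an adelic space;
\item a counting theorem for $\e$-approximations, which is used to discard the best approximations that the cross-section misses.
\end{itemize}

The proof given here needs only the second of these statements, and obtains it by an elementary argument. It has two parts.

First, up to a boundary term, the sum over best approximations is the integral of one bounded function along a piece of a diagonal orbit. A packing argument bounds both the function and the boundary term. Siegel's formula gives the mean of the function, and so identifies the limit measure.

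Second, a change of variables shows that orbit averages of size $T$ are almost invariant under unipotent translations, even translations as large as $e^{\sqrt T}$. Bounded translations show that limit measures are invariant under a full horospherical group. Large translations, together with a union bound over lattice vectors, show that no mass escapes. The one-parameter Birkhoff theorem then forces the limit to be Haar measure. Congruence conditions are carried along throughout and need no lifting step.

\begin{rem}
The closest earlier work for the first part is again due to Aggarwal and Ghosh. For $k=r=1$ they replaced the cross-section by Birkhoff sums of a bounded function, in order to count best approximations \cite{AGeff} and to study their errors \cite{AGDL}. Using effective multiple equidistribution, they obtained error terms and central limit theorems. Our function is a multi-parameter version of theirs. Counting by ergodic averages of Siegel transforms appears earlier in \cite{AGT,APT}. The packing argument is a variant of \cite[Prop.~9.8]{SW} and \cite[Lem.~8.1]{AG}. For $k+r>2$ we know of no previous proof other than that of \cite{AG}.
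\end{rem}

\begin{rem}
In the second part, the idea of proving almost sure unipotent invariance by a correlation estimate is due to Chaika and Eskin \cite{CE}. Shi \cite{Shi} applied it to one-parameter flows on homogeneous spaces, where he combined it with Margulis functions and measure rigidity. What we add is to track the size of the unipotent element, so that the same estimate also excludes escape of mass. Lemma~\ref{lem:dioph} is a standard Borel--Cantelli estimate, and Lemma~\ref{lem:rigid} is a well-known form of Hopf's argument. Both are proved below.
\end{rem}

\begin{rem}
We treat the main theorem of \cite{AG} in full. We do not discuss the separate refinement for $k=r=1$ in \cite[Thm.~4.1]{AG}, which concerns consecutive approximations of individual generic matrices.
\end{rem}

\subsection*{Structure of the Paper}
Section~\ref{sec:main} states the theorem, and Section~\ref{sec:cor} recalls how Cheung's conjecture follows from it. Section~\ref{sec:not} sets up notation and lists the results we quote. The two parts of the argument occupy Sections~\ref{sec:F} and~\ref{sec:gen}, which are independent of each other. They are combined in Section~\ref{sec:final}.

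\section{Main Result}\label{sec:main}

The objects in this section are those of \cite[\S2]{AG}, defined here for an arbitrary unimodular lattice.

\subsection{Definitions}
Let $m=m_1+\dots+m_k$ and $n=n_1+\dots+n_r$ be sums of positive integers, and put
\[
d=m+n,\qquad N=k+r-1,\qquad (d_1,\dots,d_{k+r})=(m_1,\dots,m_k,n_1,\dots,n_r).
\]
Each factor of $\R^d=\R^{d_1}\times\dots\times\R^{d_{k+r}}$ carries an arbitrary norm $\|\cdot\|$, and a product of factors carries the maximum of their norms. For $v\in\R^d$ we write $v_i$ for the $i$-th block and $v^{(j)}$ for the $j$-th coordinate. Let $B$ be the closed unit ball of $\R^d$, and let
\[
B(v)=\{w\in\R^d:\|w_i\|\le\|v_i\|\text{ for all }i\}.
\]
For $\theta\in\Mat$ put
\[
u_\theta=\begin{pmatrix}I_m&\theta\\0&I_n\end{pmatrix},\qquad\Lambda_\theta=u_\theta\Z^d.
\]

\begin{defn}
A nonzero vector $v$ of a lattice $\Lambda$ is \emph{minimal} if $\Lambda\cap B(v)=\{0,\pm v\}$. A pair $(p,q)\in\Z^m\times(\Z^n\setminus\{0\})$ is a \emph{best approximation} of $\theta$ if $(p+\theta q,q)$ is minimal in $\Lambda_\theta$.
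\end{defn}

Since $B(v)$ is convex and symmetric, minimal vectors are primitive, and it makes no difference to test only against primitive vectors as in \cite{AG}.

\subsection{The Associated Objects}
The \emph{error} of $v$ is $\Err(v)=\prod_i\|v_i\|^{d_i}$, so that $\vol B(v)=\Err(v)\vol B$. Fix $\e>2^d/\vol B$. By Minkowski's convex body theorem, minimal vectors of unimodular lattices have error less than $\e$.

Suppose that $\Err(v)>0$, and let $D_v$ be the diagonal matrix that divides the $i$-th block by $\|v_i\|$. The \emph{direction} of $v$ is $\proj(v)=D_vv$. It lies in the product $\Sphere$ of the unit spheres of the $k+r$ factors.

Fix $1\le j\le d$, and let $\E^j$ be the space of unimodular lattices in which the basis vector $\bfe_j$ is primitive. For $\omega\in\Sphere$ with $\omega^{(j)}\neq0$ and $\gamma>0$, let $A_j(\omega,\gamma)$ be the linear map given by
\[
\omega\mapsto\operatorname{sgn}(\omega^{(j)})\,\bfe_j,\qquad \bfe_h\mapsto(\gamma|\omega^{(j)}|)^{1/(d-1)}\bfe_h\quad(h\ne j).
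\]
Its determinant is $\gamma$. Thus, if $\Err(v)\,v^{(j)}\neq0$, the matrix
\[
g_v=A_j(\proj(v),\Err(v))\,D_v
\]
lies in $\SL_d(\R)$ and sends $v$ to $\pm\bfe_j$. When $v$ is primitive in a unimodular lattice $\Lambda$, the \emph{derived lattice} is $g_v\Lambda\in\E^j$.

\emph{Congruence conditions} are recorded in $\hZp$, the closure of the primitive integer vectors in the profinite completion $\hZ^d$. For a minimal vector $v$ of a unimodular lattice $\Lambda$ and a label $z\in\hZp$, put
\[
\Theta_j(\Lambda,v,z)=\bigl(g_v\Lambda,\proj(v),\Err(v),z\bigr)\in\ZZ_j:=\E^j\times\Sphere\times[0,\e]\times\hZp.
\]
If $\Err(v)\,v^{(j)}=0$, we set $\Theta_j(\Lambda,v,z)=*$, an extra isolated point. We abbreviate $\Theta_j(\Lambda_\theta,(p+\theta q,q),(p,q))$ to $\Theta_j(\theta,p,q)$.

\subsection{Natural Measures}
For $v\neq0$, the unimodular lattices in which $v$ is primitive form one orbit of the stabilizer of $v$ in $\SL_d(\R)$. This orbit has a unique invariant probability measure $m_v$, and we put $m_{\E^j}=m_{\bfe_j}$. Let $m_\Sphere$ be the image under $\proj$ of Lebesgue measure on $B$; it is the product of the cone measures of the spheres. Let $m_{\hZp}$ be the $\SL_d(\hZ)$-invariant probability measure on $\hZp$. The reference measure on $\ZZ_j$ is
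\[
\tmu^j=m_{\E^j}\otimes m_\Sphere\otimes d\gamma|_{[0,\e]}\otimes m_{\hZp}.
\]
Let $\MM_j$ be the Borel set of $(\lambda,\omega,\gamma)\in\E^j\times\Sphere\times(0,\e]$ such that $\omega^{(j)}\ne0$ and $\omega$ is minimal in $A_j(\omega,\gamma)^{-1}\lambda$. Since $D_v$ preserves minimality, whenever $g_v\Lambda$ is defined we have
\begin{equation}\label{eq:M}
v\text{ is minimal in }\Lambda\iff(g_v\Lambda,\proj(v),\Err(v))\in\MM_j.
\end{equation}
We define $\tnu^j$ to be the restriction of $\tmu^j$ to $\MM_j\times\hZp$.

\subsection*{Main Theorem}

\begin{thm}[{Aggarwal--Ghosh \cite[Thm.~2.5]{AG}}]\label{thm:main}
For Lebesgue almost every $\theta\in\Mat$, and every bounded continuous function $f$ on $\ZZ_j\sqcup\{*\}$,
\begin{equation}\label{eq:main}
\lim_{T\to\infty}\frac1{T^N}\sum_{\|q\|\le e^T}f(\Theta_j(\theta,p,q))=\frac{c_N}{N!\,\zeta(d)}\,\tnu^j(f).
\end{equation}
Here the sum runs over the best approximations $(p,q)$ of $\theta$, and
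\[
c_N=\sum_{I\subset\{1,\dots,r\}}(-1)^{r-\#I}\Bigl(\sum_{i\in I}n_i\Bigr)^N.
\]
The measure $\tnu^j$ is nonzero and has the following properties.
\begin{enumerate}
\item Its density with respect to $\tmu^j$ is a characteristic function.
\item It is the product of a finite measure on $\E^j\times\Sphere\times\R$ with $m_{\hZp}$.
\item Its image on $\Sphere\times\R$ is invariant under the product of the groups of linear isometries of the $k+r$ norms, acting on $\Sphere$.
\end{enumerate}
\end{thm}

\begin{rem}
For $f=\one_{\{*\}}$, equation \eqref{eq:main} says that only $o(T^N)$ of these best approximations fail to define a point of $\ZZ_j$. This is the convention of \cite{AG}.
\end{rem}

\section{Corollary: Cheung's Conjecture}\label{sec:cor}

\begin{cor}[\cite{AG}]
For almost every $\theta$, the best approximations $(p_l,q_l)$, listed with $\|q_l\|$ nondecreasing, satisfy
\[
\lim_{l\to\infty}\frac{(\log\|q_l\|)^N}{l}=\frac{N!\,\zeta(d)}{c_N\,\tnu^j(\ZZ_j)}\in(0,\infty).
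\]
\end{cor}

\begin{proof}
Take $f=1$. The index $l$ lies between the values of the sum in \eqref{eq:main} at $T=\log\|q_l\|-1$ and at $T=\log\|q_l\|$. The constant $c_N$ is positive by \eqref{eq:vol} below.
\end{proof}

Cheung's conjecture is the case $k=m$, $r=n=1$. There one keeps only $q>0$, which doubles the limit.

\section{Notation}\label{sec:not}

\subsection{Norms}
We write $|\cdot|$ for the largest absolute value of an entry of a vector or matrix, and $\ell(\Lambda)=\min\{|v|:v\in\Lambda\setminus\{0\}\}$. Let $Q_0=[0,1]^{m\times n}\subset\Mat$. A \emph{unit cube} is a translate of $Q_0$. Unless we say otherwise, implied constants depend only on the blocks, their norms and any subscripts shown.

\subsection{Labelled Lattices}
Let $G=\SL_d(\R)$, $\Gamma=\SL_d(\Z)$ and $K=\SL_d(\hZ)$. The group $\Gamma$ maps onto every $\SL_d(\Z/M\Z)$. Hence it is dense in the compact group $K$, and $K$ is transitive on $\hZp$. Embed $\Gamma$ diagonally and put
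\[
\X=(G\times K)/\Gamma,
\]
with invariant probability measure $\mu$. A point $x=(g,\kappa)\Gamma$ determines the lattice $\Lambda_x=g\Z^d$ and, for each primitive $v\in\Lambda_x$, the label $\hat v=\kappa(g^{-1}v)\in\hZp$. The group $G$ moves vectors and keeps their labels, while $K$ changes only the labels. We write $\ell(x)=\ell(\Lambda_x)$. The point $x_\theta=(u_\theta,1)\Gamma$ has lattice $\Lambda_\theta$, and in it $(p+\theta q,q)$ has label $(p,q)$.

\subsection{The Diagonal Flow}
Consider the $N$-dimensional space
\[
\fa=\Bigl\{t\in\R^{k+r}:\sum_{i\le k}d_it_i=\sum_{i>k}d_it_i\Bigr\},
\]
with coordinates $(t_i)_{i\ge2}$ and volume element $dt=\prod_{i\ge2}(d_i\,dt_i)$. For $t\in\fa$, let $a_t\in G$ multiply the $i$-th block by $e^{t_i}$ if $i\le k$, and by $e^{-t_i}$ if $i>k$. Put
\[
J^T=\{t\in\fa:t_i\ge0\text{ for all }i,\ \ t_i\le T\text{ for }i>k\}.
\]
This is the dilate $TJ^1$ of a compact convex polytope with nonempty interior, and
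\begin{equation}\label{eq:vol}
\vol J^T=\int_0^{n_1T}\!\!\cdots\int_0^{n_rT}\frac{(y_1+\dots+y_r)^{k-1}}{(k-1)!}\,dy_r\cdots dy_1=\frac{c_N}{N!}\,T^N.
\end{equation}
Here $y_i=n_it_{k+i}$, and the integrand is the volume of the simplex in which $(d_it_i)_{2\le i\le k}$ varies.

Define $t^0\in\fa$ by $t^0_i=n/d$ for $i\le k$ and $t^0_i=m/d$ for $i>k$. Put $b_s=a_{st^0}$ and $U=\{u_\eta:\eta\in\Mat\}$. Then
\[
b_su_\eta b_{-s}=u_{e^s\eta}.
\]

\subsection{Classical Results}
Besides Birkhoff's ergodic theorem for flows, we quote the following.
\begin{itemize}
\item \emph{Mahler's criterion} \cite{Ca}. The set $\{x\in\X:\ell(x)\ge\delta\}$ is compact for each $\delta>0$.
\item \emph{Minkowski's second theorem} \cite{Ca}. The product of the successive minima of a unimodular lattice with respect to $|\cdot|$ is at most $1$.
\item \emph{Moore's theorem} \cite{Mo}. In a continuous unitary representation of $G$, a vector fixed by all the $b_s$ is fixed by $G$.
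\item \emph{Siegel's formula} \cite{Si}. For a Borel function $\Phi\ge0$ on $\R^d$, the Haar mean over unimodular lattices of $\sum_{v\in\Lambda_\prim}\Phi(v)$ is $\zeta(d)^{-1}\int\Phi(v)\,dv$.
\end{itemize}
We use the last of these in the form due to Weil \cite{We}, in which $\Phi\geq 0$ may also depend on the lattice:
\begin{equation}\label{eq:siegel}
\int_\X\sum_{v\in(\Lambda_x)_\prim}\Phi(\Lambda_x,v)\,d\mu(x)=\frac1{\zeta(d)}\int_{\R^d}\int\Phi(\Lambda,v)\,dm_v(\Lambda)\,dv.
\end{equation}
Indeed, $G$ is transitive on the pairs $(\Lambda,v)$ with $v$ primitive in $\Lambda$, and both sides define invariant Radon measures on this homogeneous space. They are therefore proportional, and Siegel's formula shows that they are equal.

\section{The Counting Function}\label{sec:F}

We begin with the packing bound. By a \emph{scale} we mean either the set $\{0\}$ or an interval $[\rho,e\rho]$ with $\rho>0$.

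\begin{lem}\label{lem:pack}
Given scales $I_2,\dots,I_{k+r}$, a lattice has at most $12^d$ minimal vectors $w$ with $\|w_i\|\in I_i$ for all $i\ge2$.
\end{lem}

\begin{proof}
Take finitely many such vectors $w$, and let $v$ be one whose first block has the largest norm. All of them lie in $eB(v)$. Since $v$ is minimal, $\frac12B(v)$ contains no nonzero lattice vector. So the sets $w+\frac14B(v)$ are disjoint, and they lie in $3B(v)$. Now compare volumes in the linear span of $B(v)$.
\end{proof}

If $\Err(v)>0$, let $\tau(v)$ be the unique $t\in\fa$ such that $\|(a_tv)_i\|=1$ for all $i\ge2$. Its entries are
\begin{equation}\label{eq:tau}
\tau_i(v)=\begin{cases}-\log\|v_1\|+d_1^{-1}\log\Err(v),&i=1,\\ -\log\|v_i\|,&2\le i\le k,\\ \log\|v_i\|,&i>k,\end{cases}
\end{equation}
and $\tau(a_tv)=\tau(v)-t$. Let $C=\{t\in\fa:-1\le t_i\le0\text{ for }i\ge2\}$. By Lemma~\ref{lem:pack}, a lattice has at most $12^d$ minimal vectors with $\tau(v)$ in any given translate of $C$.

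Fix a continuous function $\chi\ge0$ on $\fa$, supported in $C$, with $\int\chi\,dt=1$. For $f$ as in Theorem~\ref{thm:main}, define
\[
F_f(x)=\sum_{\substack{v\text{ minimal in }\Lambda_x\\ \Err(v)>0}}\chi(\tau(v))\,f\bigl(\Theta_j(\Lambda_x,v,\hat v)\bigr),\qquad x\in\X.
\]
Applying $a_t$ to both $x$ and $v$ changes neither minimality nor $\Theta_j$, because $D_{a_tv}a_t=D_v$ and $\Err(a_tv)=\Err(v)$. Consequently
\begin{equation}\label{eq:unfold}
\int_{J^T}F_f(a_tx)\,dt=\sum_{\substack{v\text{ minimal in }\Lambda_x\\ \Err(v)>0}}W_T(v)\,f\bigl(\Theta_j(\Lambda_x,v,\hat v)\bigr),
\end{equation}
where $W_T(v)=\int_{J^T}\chi(\tau(v)-t)\,dt\in[0,1]$.

\begin{lem}\label{lem:cont}
The function $F_f$ is bounded, and is continuous at $\mu$-almost every point. Moreover $\mu(F_1)>0$.
\end{lem}

\begin{proof}
The sum defining $F_f$ has at most $12^d$ nonzero terms, so it is bounded.

Say that $x=(g,\kappa)\Gamma$ is in \emph{general position} if no nonzero vector of $\Lambda_x$ has a zero coordinate, and $\|v_i\|\ne\|w_i\|$ for all $i$ whenever $v,w\in\Lambda_x$ and $w\ne\pm v$. Almost every $x$ is in general position. Indeed, the conditions are unchanged when $g$ is scaled, so it suffices to check them for Lebesgue almost every $d\times d$ matrix $g$. The first condition clearly holds almost surely, and it implies the second for proportional vectors. For linearly independent $z,z'\in\Z^d$, the linear map $g\mapsto(gz,gz')$ is onto, and the set $\{(v,w):\|v_i\|=\|w_i\|\}$ is null.

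Let $x$ be in general position, and let $(g',\kappa')$ vary near $(g,\kappa)$. A minimal vector with $\tau(v)\in C$ has $e^{-1}\le\|v_i\|\le e$ for $i\ge2$ and $\Err(v)<\e$, so it lies in a fixed bounded set. Hence the vectors $g'z$ that contribute to $F_f$ have $z$ in a fixed finite subset of $\Z^d\setminus\{0\}$. For each such $z$ the boxes $B(g'z)$ are uniformly bounded. So the minimality of $g'z$ is decided by comparing its block norms with those of finitely many $g'z'$, where $z'\ne\pm z$. None of these comparisons is an equality at $g'=g$, so minimality is constant near $g$. The maps $\tau$ and $\Theta_j$ are continuous where no coordinate of $v$ vanishes. Thus $F_f$ is continuous at $x$.

Finally, if $x$ is in general position, a $\|\cdot\|$-shortest nonzero vector $v\in\Lambda_x$ is unique up to sign, and hence minimal. Choose $t$ with $\chi(\tau(v)-t)>0$. The point $a_tx$ is also in general position, so $F_1$ is positive and continuous there. As $\mu$ has full support, $\mu(F_1)>0$.
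\end{proof}

\begin{lem}\label{lem:mean}
We have $\mu(F_f)=\tnu^j(f)/\zeta(d)$.
\end{lem}

\begin{proof}
The group $K$ preserves $\mu$, fixes lattices and is transitive on labels. By averaging over $K$, we may therefore replace $f$ by its mean $\bar f$ over the factor $\hZp$. Now apply \eqref{eq:siegel}. For almost every $v$ the matrix $g_v$ is defined, and it carries $m_v$ to $m_{\E^j}$. With $\omega=\proj(v)$ and $\gamma=\Err(v)$, the equivalence \eqref{eq:M} gives
\[
\mu(F_f)=\frac1{\zeta(d)}\int_{\R^d}\chi(\tau(v))\int_{\E^j}(\one_{\MM_j}\bar f)(\lambda,\omega,\gamma)\,dm_{\E^j}(\lambda)\,dv.
\]
The map $v\mapsto(\omega,\gamma,\tau(v))$ is a bijection from $\{\Err>0\}$ onto $\Sphere\times(0,\infty)\times\fa$. Put $y_i=\|v_i\|^{d_i}$, so that $\gamma=\prod_iy_i$. Polar coordinates in each block give
\[
dv=dm_\Sphere(\omega)\prod_idy_i=dm_\Sphere(\omega)\,d\gamma\prod_{i\ge2}\frac{dy_i}{y_i}=dm_\Sphere(\omega)\,d\gamma\,d\tau.
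\]
Since $\int\chi\,d\tau=1$, the lemma follows.
\end{proof}

\section{Birkhoff Genericity}\label{sec:gen}

Define probability measures on $\X$ by
\[
\sigma_{T,\theta}(\varphi)=\frac1{\vol J^T}\int_{J^T}\varphi(a_tx_\theta)\,dt.
\]
The following statement was first proved in \cite{AGjoint}, by a different method.

\begin{prop}\label{prop:gen}
For almost every $\theta$, we have $\sigma_{T,\theta}(\varphi)\to\mu(\varphi)$ as $T\to\infty$, for all $\varphi\in C_c(\X)$.
\end{prop}

\subsection{Unipotent Invariance}
Call a bounded continuous function $\varphi:\X\to\R$ \emph{$U$-Lipschitz} if $|\varphi(u_\eta x)-\varphi(x)|\ll_\varphi|\eta|$ for all $x$ and $\eta$. Let $\mathcal T=\{1,2^4,3^4,\dots\}$.

\begin{lem}\label{lem:inv}
Let $\varphi$ be $U$-Lipschitz. For each large $T\in\mathcal T$, let $\pi_T$ be a probability measure on $\{\eta\in\Mat:|\eta|\le e^{\sqrt T}\}$. Then, for almost every $\theta$,
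\[
\sigma_{T,\theta}(\varphi)-\int\sigma_{T,\theta}(\varphi\circ u_\eta)\,d\pi_T(\eta)\longrightarrow0\qquad(T\to\infty,\ T\in\mathcal T).
\]
\end{lem}

\begin{proof}
Fix a unit cube $Q$ and a matrix $\eta$. Constants in this proof may depend on $\varphi$, but not on $\eta$. Put $\psi=\varphi\circ u_\eta-\varphi$. As $U$ is abelian, $\psi$ is $U$-Lipschitz uniformly in $\eta$. Write $\varphi_t(\theta)=\varphi(a_tx_\theta)$ and $\psi_t(\theta)=\psi(a_tx_\theta)$.

Let $t\in J^T$ and $t'=t+st^0$ with $s\ge0$. Define $\xi$ by $u_\eta a_{t'}=a_{t'}u_\xi$. Then
\[
\psi_{t'}(\theta)=\varphi_{t'}(\theta+\xi)-\varphi_{t'}(\theta),\qquad a_tu_\xi=u_{e^{-s}\eta}\,a_t,\qquad|\xi|\le e^{-s}|\eta|.
\]
The inequality follows from the second identity, because all $t_i\ge0$. Substitute $\theta-\xi$ for $\theta$ in the term containing $\varphi_{t'}(\theta+\xi)$. Since $Q$ and $Q+\xi$ differ by a set of measure $O(|\xi|)$, we get
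\begin{equation}\label{eq:corr}
\int_Q\psi_t\psi_{t'}\,d\theta=\int_Q\bigl(\psi_t(\theta-\xi)-\psi_t(\theta)\bigr)\varphi_{t'}(\theta)\,d\theta+O(|\xi|)=O(e^{-s}|\eta|).
\end{equation}
The left side is also $O(1)$. Any segment $\{t+st^0:0\le s\le L\}$ in $J^T$ has $L\ll T$, so
\[
\Bigl\|\int_0^L\psi_{t+st^0}\,ds\Bigr\|_{L^2(Q)}^2\ll T\int_0^\infty\min(1,e^{-s}|\eta|)\,ds\ll T\log(2+|\eta|).
\]
The convex set $J^T$ is fibred by such segments over a base of volume $O(T^{N-1})$. The triangle inequality in $L^2(Q)$ therefore gives
\[
\bigl\|\sigma_{T,\theta}(\varphi\circ u_\eta)-\sigma_{T,\theta}(\varphi)\bigr\|_{L^2(Q)}\ll\Bigl(\frac{\log(2+|\eta|)}{T}\Bigr)^{1/2}.
\]
Integrating against $\pi_T$, we see that the expression in the lemma has squared $L^2(Q)$-norm $O(T^{-1/2})$. This is summable over $\mathcal T$, so the expression tends to $0$ almost everywhere on $Q$.
\end{proof}

\subsection{Short Vectors}
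The next lemma gives a crude lower bound for $\ell$ along the orbit. The one after it shows that a large unipotent average turns such a bound into a uniform one. For $v\in\R^d$ put
\[
\Pi(v)=\prod_{h\le m}|v^{(h)}|\ \prod_{h>m}\max(1,|v^{(h)}|).
\]

\begin{lem}\label{lem:dioph}
For almost every $\theta$, the following hold for all $T\ge2$:
\begin{enumerate}
\item[(a)] $\Pi(p+\theta q,q)\gg_\theta T^{-2d-4}$ for all $(p,q)\in\Z^m\times\Z^n$ with $0<|q|\le e^T$;
\item[(b)] $\ell(a_tx_\theta)\gg_\theta T^{-2d-4}$ for all $t\in J^T$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a) we may assume that $T$ is an integer. Put $\alpha=1-1/T$ and
\[
S_T(\theta)=\sum_{0<|q|\le e^T}\ \max_{p\in\Z^m}\Pi(p+\theta q,q)^{-\alpha}.
\]
If $q\neq0$ and $\theta$ is uniform in a unit cube $Q$, then $\theta q$ is uniform modulo $\Z^m$. Hence
\[
\int_QS_T\,d\theta\le\Bigl(\int_{-1/2}^{1/2}|y|^{-\alpha}dy\Bigr)^m\Bigl(1+2\int_0^{e^T}y^{-\alpha}dy\Bigr)^n\ll T^d.
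\]
So $\sum_TT^{-d-2}S_T(\theta)$ converges almost everywhere, and then $S_T(\theta)\ll_\theta T^{d+2}$. As $\alpha\ge1/2$, this gives (a).

For (b), let $v=(p+\theta q,q)\ne0$ and suppose that $\delta=|a_tv|<1$. Since $t\in J^T$, we have $0<|q|\le e^T$. A coordinate in the $i$-th block contributes to $\Pi(v)$ a factor at most $\delta e^{-t_i}$ if $i\le k$, and at most $e^{t_i}$ if $i>k$. Thus $\Pi(v)\le\delta^m\le\delta$, and (a) applies.
\end{proof}

\begin{lem}\label{lem:cusp}
For every unimodular lattice $\Lambda$, every $s\ge0$ and every $0<\delta<1$,
\[
\vol\{\eta\in Q_0:\ell(b_su_\eta\Lambda)\le\delta\}\ll\delta^d+e^{-s/2}\,\ell(\Lambda)^{-d^2}.
\]
\end{lem}

\begin{proof}
Put $\alpha=\delta e^{-sn/d}$ and $\beta=\delta e^{sm/d}$. For a nonzero $v=(y,z)\in\R^m\times\R^n$, the event $|b_su_\eta v|\le\delta$ means that $|y+\eta z|\le\alpha$ and $|z|\le\beta$. Its probability in $Q_0$ is at most $\min(1,2\alpha/|z|)^m$, as one sees by varying the column of $\eta$ that multiplies the largest entry of $z$. If the event occurs at all, then $|v|\le d\max(\alpha,|z|)\le d\beta$. So the volume in the lemma is
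\[
\ll\alpha^m\sum_{v\in\Lambda,\ 0<|v|\le d\beta}|v|^{-m}.
\]
Write $\ell=\ell(\Lambda)$. By Minkowski's second theorem, $\ell\le1$ and $\Lambda$ has $d$ independent vectors of length at most $\ell^{1-d}$. Hence it has a fundamental domain inside $\{|v|\le R\}$, where $R=d\ell^{1-d}$. Comparing volumes, $\Lambda$ has $O(\rho^d)$ vectors of length at most $\rho$ for each $\rho\ge R$. The vectors with $|v|\le R$ therefore contribute $O(R^d\ell^{-m})=O(\ell^{-d^2})$ to the sum. The others, grouped in dyadic shells, contribute $O(\beta^n)$. It remains to note that $\alpha^m\beta^n=\delta^d$, and that $\alpha^m\le e^{-s/2}$ because $mn/d\ge1/2$.
\end{proof}

\subsection{Identifying the Limit}

\begin{lem}\label{lem:rigid}
The only probability measure on $\X$ invariant under $U$ and all the $b_s$ is $\mu$.
\end{lem}

\begin{proof}
By Moore's theorem, a $(b_s)$-invariant function in $L^2(\mu)$ is $G$-invariant. It is then a function on $K$ invariant under the dense subgroup $\Gamma$, so it is constant. Thus $(b_s)$ is ergodic. By Birkhoff's theorem, the Borel set
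\[
Y=\Bigl\{x\in\X:\lim_{L\to\infty}\frac1L\int_0^L\varphi(b_sx)\,ds=\mu(\varphi)\text{ for all }\varphi\in C_c(\X)\Bigr\}
\]
has full $\mu$-measure.

The set $Y$ is $K$-invariant. It is also invariant under the group $P\subset G$ of matrices whose upper right $m\times n$ block vanishes. Indeed, for $g\in P$ the conjugates $b_sgb_{-s}$ converge to some $g_0\in G$ as $s\to\infty$. So $\varphi(b_sgx)-\varphi(g_0b_sx)\to0$ by uniform continuity, while $\mu(\varphi\circ g_0)=\mu(\varphi)$.

Now fix any $x\in\X$. Almost every element of $G\times K$ sends $x$ into $Y$, and multiplication is a diffeomorphism from $P\times U$ onto an open subset of $G$. By the invariance just proved, $u_\eta x\in Y$ for almost every $\eta$. So a $U$-invariant probability measure $\sigma$ satisfies
\[
\sigma(Y)=\int_\X\int_{Q_0}\one_Y(u_\eta x)\,d\eta\,d\sigma(x)=1.
\]
If $\sigma$ is also $(b_s)$-invariant, integrating the limit that defines $Y$ against $\sigma$ gives $\sigma(\varphi)=\mu(\varphi)$.
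\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gen}]
The sets $J^T$ increase with $T$, and the ratio of consecutive elements of $\mathcal T$ tends to $1$. It is therefore enough to let $T\to\infty$ in $\mathcal T$. We show that, for almost every $\theta$, each weak-$*$ limit point $\sigma$ of $(\sigma_{T,\theta})_{T\in\mathcal T}$ satisfies the hypotheses of Lemma~\ref{lem:rigid}.

\medskip
\noindent\textbf{Step 1: Invariance.}
Since $J^T$ is a dilate of a convex body,
\begin{equation}\label{eq:folner}
\vol\bigl(J^T\,\triangle\,(J^T+st^0)\bigr)\ll\frac{|s|}T\vol J^T.
\end{equation}
Hence $\sigma$ is invariant under every $b_s$. Convolution with smooth bump functions on $U$ shows that $C_c(\X)$ has a countable, uniformly dense set of $U$-Lipschitz functions. Apply Lemma~\ref{lem:inv} to each of these, with $\pi_T$ the point mass at a fixed rational matrix $\eta$. Outside a null set of $\theta$, every $\sigma$ is then invariant under all rational $u_\eta$, and so under $U$.

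\medskip
\noindent\textbf{Step 2: No escape of mass.}
Let $\delta\in(0,1)$ be rational, and put
\[
\varphi(x)=\min\bigl(1,\max(0,\log(\delta/\ell(x)))\bigr).
\]
This function is $U$-Lipschitz, because $|\log\ell(u_\eta x)-\log\ell(x)|\le n|\eta|$. It vanishes where $\ell\ge\delta$, and $1-\varphi\in C_c(\X)$ by Mahler's criterion. Put $s=\sqrt T$ and apply Lemma~\ref{lem:inv} with $\pi_T$ uniform on $e^sQ_0$. As $u_{e^s\eta}a_t=b_su_\eta a_{t-st^0}$, for almost every $\theta$ we obtain
\[
\sigma_{T,\theta}(\varphi)=\frac1{\vol J^T}\int_{J^T}\int_{Q_0}\varphi(b_su_\eta a_{t-st^0}x_\theta)\,d\eta\,dt+o(1).
\]
By \eqref{eq:folner}, the $t$ with $t-st^0\notin J^T$ contribute $O(T^{-1/2})$. For all other $t$, Lemmas~\ref{lem:dioph}(b) and~\ref{lem:cusp} bound the inner integral by
\[
O(\delta^d)+O_\theta\bigl(e^{-\sqrt T/2}\,T^{(2d+4)d^2}\bigr).
\]
Thus $\limsup_{T\in\mathcal T}\sigma_{T,\theta}(\varphi)\ll\delta^d$, and $\sigma(\X)\ge\sigma(1-\varphi)\ge1-O(\delta^d)$. Letting $\delta\to0$ gives $\sigma(\X)=1$.

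\medskip
By Lemma~\ref{lem:rigid}, every limit point equals $\mu$.
\end{proof}

\section{Final Proofs}\label{sec:final}

It remains to compare the sum in \eqref{eq:main} with the orbit integral in \eqref{eq:unfold}.

\begin{lem}\label{lem:corr}
If $\theta$ satisfies Lemma~\ref{lem:dioph}(a), then for $T\ge2$,
\[
\sum_{\|q\|\le e^T}f(\Theta_j(\theta,p,q))=\int_{J^T}F_f(a_tx_\theta)\,dt+O_{\theta,f}(T^{N-1}\log T),
\]
where the sum runs over the best approximations of $\theta$.
\end{lem}

\begin{proof}
Constants in this proof may depend on $\theta$. Let $V_T$ be the set of minimal vectors $v=(p+\theta q,q)$ of $\Lambda_\theta$ with $0<\|q\|\le e^T$. If a vector $v$ has nonzero weight in \eqref{eq:unfold} for $x=x_\theta$, then $\tau(v)\in J^T+C$. Hence $\tau_i(v)\le T$ for $i>k$, and $v\in V_T$. So it suffices to show that all but $O(T^{N-1}\log T)$ vectors of $V_T$ have $\Err(v)>0$ and $W_T(v)=1$.

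Let $v\in V_T$. For $i>k$, the block $v_i$ is integral, so either $v_i=0$ or $1\ll\|v_i\|\le e^T$. For $i\le k$, the standard basis vectors of the $i$-th block belong to $\Lambda_\theta$ and differ from $\pm v$. They lie outside $B(v)$, so $\|v_i\|\ll1$. By Lemma~\ref{lem:dioph}(a) and the equivalence of norms,
\begin{equation}\label{eq:lower}
\prod_{i\le k}\|v_i\|^{d_i}\prod_{i>k}\max(1,\|v_i\|)^{d_i}\gg\Pi(v)\gg T^{-2d-4}.
\end{equation}
In particular $\|v_i\|\ge e^{-O(T)}$ for $i\le k$. Thus $O(T)$ scales cover all the block norms of all vectors in $V_T$.

\medskip
\noindent\textbf{1. Vectors with $\Err(v)=0$.}
Here $v_i=0$ for some $i>k$. This leaves $O(T^{N-1})$ choices of scales for the $N$ blocks $v_2,\dots,v_{k+r}$. By Lemma~\ref{lem:pack} there are $O(T^{N-1})$ such vectors.

\medskip
\noindent\textbf{2. Vectors with $\Err(v)>0$ and $W_T(v)\ne1$.}
Now \eqref{eq:lower} gives $\Err(v)\gg T^{-2d-4}$. By \eqref{eq:tau} and the bounds above,
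\[
|\tau(v)|\ll T,\qquad\tau_i(v)\ge-O(\log T)\ \text{ for all }i,\qquad\tau_i(v)\le T\ \text{ for }i>k.
\]
So $\tau(v)$ satisfies each inequality defining $J^T$ up to an error $O(\log T)$. On the other hand $W_T(v)\ne1$, so one of these inequalities fails somewhere on $\tau(v)-C$. Therefore $\tau(v)$ lies within $O(\log T)$ of one of the hyperplanes $\{t_i=0\}$ or $\{t_i=T\}$ of $\fa$, and within $O(T)$ of the origin. This region is covered by $O(T^{N-1}\log T)$ translates of $C$, and each translate accounts for at most $12^d$ vectors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta$ satisfy Proposition~\ref{prop:gen} and Lemma~\ref{lem:dioph}. These conditions hold almost everywhere and do not involve $f$. The probability measures $\sigma_{T,\theta}$ converge to the probability measure $\mu$. By the portmanteau theorem, the convergence extends to bounded Borel functions that are continuous $\mu$-almost everywhere. Lemmas~\ref{lem:cont} and~\ref{lem:mean} now give
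\[
\frac1{\vol J^T}\int_{J^T}F_f(a_tx_\theta)\,dt\longrightarrow\mu(F_f)=\frac{\tnu^j(f)}{\zeta(d)}.
\]
Together with Lemma~\ref{lem:corr} and \eqref{eq:vol}, this proves \eqref{eq:main}. Also $\tnu^j(\ZZ_j)=\zeta(d)\mu(F_1)>0$.

Properties (1) and (2) hold by the definition of $\tnu^j$. For (3), note that by \eqref{eq:M} the image of $\tnu^j$ on $\Sphere\times(0,\infty)$ has density
\[
H(v)=m_v\{\Lambda:v\text{ is minimal in }\Lambda\}
\]
at $(\proj(v),\Err(v))$, with respect to $m_\Sphere\otimes d\gamma$. Let $g$ act on each block by a linear isometry. Then $gB=B$, so $|\det g|=1$. Also $\proj(gv)=g\proj(v)$ and $\Err(gv)=\Err(v)$, and in particular $g$ preserves $m_\Sphere$. The map $g$ permutes the unimodular lattices, and it conjugates the stabilizer of $v$ in $G$ to that of $gv$. By uniqueness it carries $m_v$ to $m_{gv}$. Since $gB(v)=B(gv)$, we conclude that $H(gv)=H(v)$, which proves (3).
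\end{proof}

\end{document}
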